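# A maximum principle proof of the cigar and cusp asymptotics for $u_t=\Delta\log u$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Daskalopoulos–del Pino, Daskalopoulos–Sesum and Hui on the extinction profile of the maximal solution of $u_t=\Delta\log u$ in the plane. A maximum principle for a first-order quantity gives a single asymptotic formula, with uniformly small relative error on all of $\mathbb R^2$. This formula contains both the inner cigar and the outer cusp. The proof uses no curvature or width estimate, no classification of eternal solutions, no curvature Harnack inequality and no reflection argument. It also removes the symmetry, monotonicity and curvature hypotheses on the initial data.

## 1. Introduction

Let $0\le u_0\in L^1(\mathbb R^2)\cap L^\infty(\mathbb R^2)$, $u_0\not\equiv0$, and put $T=\frac1{4\pi}\int u_0$. The *maximal solution* of
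$$u_t=\Delta\log u\quad\text{in }\mathbb R^2\times(0,T),\qquad u(\cdot,0)=u_0, \tag{1}$$
is the smooth positive solution with
$$\int_{\mathbb R^2}u(x,t)\,dx=4\pi(T-t). \tag{2}$$
The metrics $u\,|dx|^2$ form a Ricci flow with scalar curvature $R=-u^{-1}\Delta\log u$. Our only further assumption is that, for some $\mu\ge0$,
$$|x|^2(\log|x|)^2\,u_0(x)\to2\mu\qquad\text{as }|x|\to\infty. \tag{3}$$
Throughout, $\sigma=T+\mu$.

**Theorem 1.** *Assume (3). There is a function $a(t)>0$ such that, as $t\uparrow T$,*
$$u(x,t)=\frac{8\sigma+o(1)}{\big(a(t)+|x|^2\big)\log^2\big(a(t)+|x|^2\big)}\qquad\text{uniformly in }x\in\mathbb R^2, \tag{4}$$
*and*
$$(T-t)\log a(t)\to2\sigma. \tag{5}$$

To state the classical form of the result, put
$$\tau=\frac1{T-t},\qquad \beta(\tau)=\frac1{\tau^2u(0,t)}.$$
Identifying $\mathbb R^2$ with $\mathbb C$, define the inner and outer rescalings
$$q(y,\tau)=\beta\tau^2\,u(\sqrt\beta\,y,t),\qquad \tilde v(\xi,\theta,\tau)=\tau^2e^{2\tau\xi}\,u(e^{\tau\xi+i\theta},t).$$

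**Theorem 2.** *Assume (3). The following hold as $\tau\to\infty$.*

*(i) Inner region. We have*
$$q(y,\tau)\to\frac1{1+\frac\sigma2|y|^2}\qquad\text{in }C^\infty_{\rm loc}(\mathbb R^2).$$
*Each of $\tau^{-1}\log\beta$, $\ \beta'/\beta$ and $\tau^{-2}R(0,t)$ tends to $2\sigma$.*

*(ii) Outer region. For every $\xi_-<\sigma$, $\tilde v\to0$ uniformly on $\{\xi\le\xi_-\}$. For every $\xi_+>\sigma$, $\xi^2\tilde v\to2\sigma$ uniformly on $\{\xi\ge\xi_+\}$.*

### Previous results

King [K] predicted this behaviour by formal asymptotics. Daskalopoulos and del Pino [DP2] treated a class of radial data. Daskalopoulos and Sesum [DS2] treated all bounded compactly supported data and proved uniqueness of the inner limit.

The most general statement I know is Hui's [Hu, Theorems 1.21 and 2.3, Propositions 1.17, 1.18 and 1.22]. It is Theorem 2, with locally uniform convergence for $\xi>\sigma$, under three additional hypotheses:

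- $u_0$ is radial and decreasing outside a disc $B_{r_1}$;
- $\operatorname{ess\,inf}_{B_{r_1}}u_0\ge\operatorname{ess\,sup}_{\mathbb R^2\setminus B_{r_2}}u_0$ for some $r_2>r_1$;
- the initial curvature is at least $-1/\mu$, when $\mu>0$.

The proofs in [DS2] and [Hu] use the width and curvature estimates of Daskalopoulos and Hamilton [DH], together with Alexandrov reflection, to extract eternal limits. They identify these limits as cigars by the classification in [DS1]. They then determine the parameter of the cigar, and treat the outer region by a separate compactness argument.

To determine the parameter, [DS2] uses the Hamilton–Yau Harnack inequality [HY]. The arXiv version of [Hu] instead deduces the limit of $\beta'/\beta$ from that of $\tau^{-1}\log\beta$ by l'Hôpital's rule (Proposition 1.18). That rule by itself gives only the converse implication. The limit is proved independently below.

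### What is new

The proof given here uses none of the results just listed. To my knowledge, the uniform formula (4) and the removal of the three additional hypotheses are also new.

The idea is as follows. Let $p=1/u$. A cigar satisfies $\nabla p=cx$ for a constant $c$. The cusp at spatial infinity approximately satisfies the same relation, with the slowly varying coefficient $c=(\log p)^2/(4(t+\mu))$. For each constant $c$, the defect $|\nabla p-cx|/\sqrt p$ is a subsolution of the heat equation of the flow, while $\log p$ is a solution. The maximum principle therefore carries the relation
$$\nabla p\approx\frac{(\log p)^2}{4\sigma}\,x$$
from spatial infinity, at one time close to $T$, to all later points where $p$ is large. Near extinction $p$ is large everywhere, and integrating the relation along rays gives (4).

The subsolution property is a Bochner formula of a familiar kind. For $c=0$ it goes back to the computations of Hamilton [Ha] and Wu [W]. Correcting the Ricci potential by a holomorphic vector field is a standard device in Kähler–Ricci flow; see [TZ]. The cusp barriers in Section 2 are also standard; see [DP1, RVE]. We prove what we need of both.

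### Standard facts used

**(S1) Existence** ([RVE]; see also [V, Chapter 8]). There is a unique smooth positive solution $u\in C([0,T);L^1)$ of (1) and (2). It is the decreasing limit, as $\delta\downarrow0$, of the solutions $u^\delta$ with data $u_0+\delta$ that satisfy $\delta\le u^\delta\le\|u_0\|_\infty+\delta$. In particular $u\le\|u_0\|_\infty$, and ordered data give ordered maximal solutions.

**(S2) Comparison on a bounded annulus.** Two smooth positive solutions that are ordered on the lateral boundary, and whose initial values (attained in $L^1$) are ordered in the same way, remain ordered. Indeed, $\int(u_1-u_2)_+$ is nonincreasing by Kato's inequality when $u_1\le u_2$ on the boundary.

**(S3) Interior regularity** [LSU]. If a smooth solution lies between two positive constants on a parabolic cylinder, then all its derivatives are bounded on smaller cylinders. The bounds depend only on those constants, the cylinders and the order of the derivative.

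## 2. The cusp before extinction

The assumption (3) enters only through the following lemma, which concerns times bounded away from $T$. Write $r=|x|$ and $\hat x=x/r$.

**Lemma 3.** *As $r\to\infty$, uniformly for $t$ in compact subsets of $(0,T)$,*
$$r^2(\log r)^2\,u\to2(t+\mu),\qquad r\,\nabla\log u=-2\hat x+o(1).$$

*Proof.* The function $v(\zeta,\theta,t)=e^{2\zeta}u(e^{\zeta+i\theta},t)$ solves $v_t=\Delta\log v$ in the variables $(\zeta,\theta)\in\mathbb R^2$. So do the functions
$$\frac{2(t+\nu)}{(\zeta+C)^2}\qquad\text{and}\qquad\frac{2(t+\nu)k^2}{\sin^2\big(k(\zeta-\zeta_0)\big)}, \tag{6}$$
wherever they are finite and positive.

Fix $t_1<T$ and $0<\eta<t_1$, with $\eta<\mu$ if $\mu>0$. Choose $\zeta_0\ge2$ so that $|\zeta^2v(\zeta,\theta,0)-2\mu|\le\eta$ for $\zeta\ge\zeta_0-1$. We claim that, for some $C>0$,
$$\frac{2(t+\mu-\eta)}{(\zeta+C)^2}\le v\le\frac{2(t+\mu+\eta)}{(\zeta-\zeta_0)^2}\qquad(\zeta>\zeta_0,\ 0<t\le t_1). \tag{7}$$

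For the upper bound, use the second function in (6), with $\nu=\mu+\eta$, on $\zeta_0<\zeta<\zeta_0+\pi/k$. It lies above $v$ initially and is infinite at both ends. Apply (S2) and let $k\to0$.

For the lower bound, put $t_*=\eta$ if $\mu=0$, and $t_*=0$ if $\mu>0$. We first check that $u$ has a positive lower bound on $\{r=e^{\zeta_0}\}\times(t_*,t_1]$. This needs proof only when $\mu>0$ and $t$ is small. In that case $u_0\ge c>0$ within distance $2$ of the circle. Let $U$ be the maximal solution with data $c\mathbf 1_{B_1}$. By continuity in $L^1$, for each small $t$ there is $y_t\in B_1$ with $U(y_t,t)\ge c/2$. For $x$ on the circle, comparison with the translate of $U$ centred at $x-y_t$ gives $u(x,t)\ge c/2$.

Hence, for large $C$, the left side of (7) is at most $v$ on $\zeta=\zeta_0$. It is also at most $v$ at $t=t_*$, and it is below $e^{2\zeta}u^\delta\ge\delta e^{2\zeta}$ for large $\zeta$. Since $u\le u^\delta$, (S2) shows that it is at most $e^{2\zeta}u^\delta$ for $\zeta\ge\zeta_0$ and $t_*<t\le t_1$. Let $\delta\to0$. For $t\le t_*$ the lower bound is trivial. This proves (7), and hence the first assertion, as $\eta$ is arbitrarily small.

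For the gradient, note that $\lambda^2v(\lambda\zeta,\lambda\theta,t)$ solves the same equation. For large $\lambda$, it lies between fixed positive constants when $\frac12<\zeta<2$, $\theta\in\mathbb R$ and $t$ is in a compact subinterval of $(0,T)$. By (S3), the gradient of its logarithm is bounded at $\zeta=1$. Thus $|\nabla_{\zeta,\theta}\log v|=O(1/\zeta)$. Since $\log u=\log v-2\zeta$, the second assertion follows. ∎

## 3. The main estimate

Set
$$p=\frac1u,\qquad M=e\|u_0\|_\infty,\qquad h=\log(Mp)\ge1,\qquad \Box=\partial_t-p\Delta .$$
All gradients and norms are Euclidean. Equation (1) takes either of the forms
$$\Box h=0,\qquad p_t=p\Delta p-|\nabla p|^2 .$$

We use the maximum principle in the following form.

**(MP)** *Let $F$ be continuous on $\mathbb R^2\times[t_0,t_1]$, where $0<t_0<t_1<T$. Suppose that $F\le0$ at $t=t_0$ and outside a compact set, and that $F$ is smooth with $\Box F\le0$ wherever $F>0$. Then $F\le0$.*

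Indeed, at a positive maximum of $e^{-t}F$ we would have $F_t\ge F>0$ and $\Delta F\le0$.

**Lemma 4.** *For every $c\in\mathbb R$, the function $w=|\nabla p-cx|/\sqrt p$ satisfies $\Box w\le0$ and $\Box(w^2)\le0$ wherever $w>0$.*

*Proof.* In the complex coordinate $z$ we have $p_t=4(pp_{z\bar z}-p_zp_{\bar z})$. The vector $\nabla p-cx$ is the complex number $Y=2p_{\bar z}-cz$. Differentiating the equation in $\bar z$ gives
$$\Box Y=-4p_zY_{\bar z}=-4p\,h_zY_{\bar z}.$$
Near a point where $Y\ne0$, write $Y=e^\ell$, and put $\alpha=\ell_z-h_z$ and $\gamma=\overline{\ell_{\bar z}}$. The chain rule
$$\Box e^f=e^f(\Box f-4pf_zf_{\bar z})$$
gives $\Box\ell=4p\,\alpha\bar\gamma$. Since $\log w=\operatorname{Re}\ell-h/2$ and $\Box h=0$, we get
$$\Box\log w=4p\operatorname{Re}(\alpha\bar\gamma),\qquad 2(\log w)_z=\alpha+\gamma .$$
By the chain rule again,
$$\Box w=pw\big(4\operatorname{Re}(\alpha\bar\gamma)-|\alpha+\gamma|^2\big)=-pw\,|\alpha-\gamma|^2\le0 .$$
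Finally, $\Box(w^2)=2w\,\Box w-2p|\nabla w|^2\le0$. ∎

Introduce the vector fields
$$A=\sqrt{2\sigma}\,\frac{\nabla p}{\sqrt p}=\sqrt{2\sigma p}\;\nabla h,\qquad B=\frac{x}{\sqrt{8\sigma p}} .$$
For every constant $H$, Lemma 4 applies to $|A-H^2B|$, with $c=H^2/(4\sigma)$.

Let $\kappa(t)=\sqrt{\sigma/(t+\mu)}$, which decreases to $1$ as $t\uparrow T$. As $r\to\infty$, Lemma 3 gives
$$h=(2+o(1))\log r,\qquad \sqrt{8\sigma p}=(\kappa+o(1))\,rh,\qquad r\nabla h=2\hat x+o(1).$$
Therefore, locally uniformly in $t\in(0,T)$,
$$\frac Ah=\kappa(t)\,\hat x+o(1),\qquad hB=\frac{\hat x}{\kappa(t)}+o(1)\qquad(r\to\infty). \tag{8}$$

**Lemma 5.** *There is a constant $K$ such that $|A|\le Kh$ on $\mathbb R^2\times[T/2,T)$. Moreover, $\inf_xh(x,t)\to\infty$ as $t\uparrow T$.*

*Proof.* By (8), we can choose $K>\kappa(T/2)$ so that $|A|\le Kh$ at $t=T/2$. For any $t_1\in(T/2,T)$, (8) shows that $|A|-Kh<0$ for large $r$, uniformly on $[T/2,t_1]$. Lemma 4 and (MP) give $|A|\le Kh$.

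It follows that
$$|\nabla u|=u|\nabla h|\le \frac{K}{\sqrt{2\sigma}}\,u^{3/2}\log\frac Mu ,$$
which is bounded because $u$ is bounded. So the positive functions $u(\cdot,t)$, $t\ge T/2$, are uniformly Lipschitz. Their integrals tend to zero by (2), so they tend to zero uniformly. ∎

**Proposition 6.** *As $t\uparrow T$,*
$$\sup_{x\in\mathbb R^2}\Big|\frac Ah-hB\Big|\to0 .$$

*Proof.* Put $L=6K^2/\sigma$. For $k\in\{2,-2,-3\}$ and $t\ge T/2$, Lemma 5 gives
$$\Box(h^k)=-k(k-1)\,h^{k-2}\,\frac{|A|^2}{2\sigma}\ge-Lh^k . \tag{9}$$

Fix $\eta\in(0,1)$. Choose $t_0\in[T/2,T)$ so that
$$\kappa(t_0)^2<1+\eta,\qquad e^{L(T-t_0)}\le1+\eta .$$
We claim that there is a constant $C_0$ such that, for **every** constant $H\ge1$,
$$|A-H^2B|^2+2(1-\eta)H^2\ \le\ e^{L(t-t_0)}\left[(1+\eta)\Big(h^2+\frac{H^4}{h^2}\Big)+\frac{C_0H^4}{h^3}\right] \tag{10}$$
on $\mathbb R^2\times[t_0,T)$.

First consider $t=t_0$. By (8), there is a disc $D$, independent of $H$, outside which
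$$|A|^2\le(1+\eta)h^2,\qquad |B|^2\le(1+\eta)h^{-2},\qquad A\cdot B\ge1-\eta .$$
Expanding the square gives (10) outside $D$, for any $C_0\ge0$. On $D$, the functions $A$, $B$ and $h$ are bounded, so the left side is at most a constant times $H^4$. Thus (10) holds on $D$ as well, for a large $C_0$ independent of $H$.

Now fix $H$, and let $F$ be the left side of (10) minus the right side. By (9), the right side is a supersolution for $\Box$. It is also at least $2H^2$, so $F>0$ implies $A\ne H^2B$. Hence Lemma 4 gives $\Box F\le0$ wherever $F>0$. By (8), as $r\to\infty$,
$$\frac F{h^2}\to\kappa(t)^2-(1+\eta)e^{L(t-t_0)}\le\kappa(t_0)^2-(1+\eta)<0,$$
uniformly on each $[t_0,t_1]$ with $t_1<T$. So (MP) proves (10).

Since (10) holds for all $H\ge1$, at a given point $(x,t)$ we may use it with the number $H=h(x,t)$. Dividing by $h^2$, we obtain
$$\Big|\frac Ah-hB\Big|^2\le(1+\eta)\Big(2+2\eta+\frac{C_0}h\Big)-2(1-\eta)\le8\eta+\frac{2C_0}h .$$
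Let $t\uparrow T$, using Lemma 5, and then let $\eta\to0$. ∎

## 4. Proof of Theorem 1

In this section $o(1)$ refers to $t\uparrow T$ and is uniform in $x$. Put
$$\rho=\frac{\sqrt{8\sigma p}}h,\qquad a(t)=\rho(0,t)^2 .$$
Then
$$\nabla\rho=\Big(1-\frac2h\Big)\frac Ah,\qquad \frac x\rho=hB .$$
By Lemma 5 and Proposition 6,
$$|\nabla\rho|\le K,\qquad \Big|\nabla\rho-\frac x\rho\Big|\le\varepsilon(t),\quad\text{where }\varepsilon(t)\to0 .$$
Consequently
$$\big|\nabla(\rho^2-|x|^2)\big|\le2\varepsilon\rho\le2\varepsilon\big(\sqrt a+K|x|\big).$$
Integrating along the segment from $0$ to $x$ gives
$$\big|\rho^2-|x|^2-a\big|\le\varepsilon\big(2\sqrt a\,|x|+K|x|^2\big)\le(K+1)\,\varepsilon\,(a+|x|^2).$$
Thus $\rho^2=(1+o(1))(a+|x|^2)$.

Since $h\to\infty$ uniformly,
$$\log\rho^2=h-2\log h+\log(8\sigma/M)=(1+o(1))\,h .$$
Hence $a\to\infty$ and $h=(1+o(1))\log(a+|x|^2)$. Substituting into the identity $u=8\sigma/(\rho^2h^2)$ proves (4).

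Finally, integrate (4) over the plane and use (2):
$$4\pi(T-t)=(8\sigma+o(1))\int_{\mathbb R^2}\frac{dx}{(a+|x|^2)\log^2(a+|x|^2)}=\frac{(8\sigma+o(1))\,\pi}{\log a}.$$
This is (5). ∎

## 5. Proof of Theorem 2

By (5), $\log a=(2\sigma+o(1))\tau$.

**Outer region.** Formula (4) reads
$$\tilde v=(8\sigma+o(1))\,\frac{e^{2\tau\xi}}{a+e^{2\tau\xi}}\cdot\frac{\tau^2}{\log^2(a+e^{2\tau\xi})}.$$
For $\xi\le\xi_-<\sigma$, this is at most $Ce^{2\tau\xi_-}/a$, which tends to $0$. For $\xi\ge\xi_+>\sigma$, we have $ae^{-2\tau\xi}\to0$ uniformly, so $\tilde v=(2\sigma+o(1))/\xi^2$. This proves (ii).

**Inner region.** Taking $x=0$ in (4) gives
$$\beta=\frac{a\log^2a}{(8\sigma+o(1))\,\tau^2}=\Big(\frac\sigma2+o(1)\Big)a . \tag{11}$$
In particular $\tau^{-1}\log\beta\to2\sigma$.

For each large $\tau$, define
$$Q(y,s)=\beta\tau^2\,u\big(\sqrt\beta\,y,\ t+s\tau^{-2}\big),\qquad |s|\le1,$$
where $\beta=\beta(\tau)$ does not depend on $s$. Then $Q_s=\Delta\log Q$ and $Q(\cdot,0)=q(\cdot,\tau)$. Both $\log\beta$ and $\log a(t+s\tau^{-2})$ equal $(2\sigma+o(1))\tau$. So (4) gives, uniformly for bounded $y$ and $|s|\le1$,
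$$Q(y,s)=\frac{1+o(1)}{b(s)+\frac\sigma2|y|^2},\qquad b(s)=\frac{\sigma\,a(t+s\tau^{-2})}{2\beta}. \tag{12}$$
By (11), $b(0)\to1$. This proves locally uniform convergence of $q$ to the stated limit.

To obtain smooth convergence, we bound $b$ above and below on a fixed interval of $s$. Fix $\chi\in C_c^\infty(\mathbb R^2)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set
$$I(s)=\int Q(y,s)\,\chi\,dy,\qquad G(b)=\int\frac{\chi\,dy}{b+\frac\sigma2|y|^2}.$$
The function $G$ is a decreasing homeomorphism of $(0,\infty)$. By (12), $I(s)=(1+o(1))\,G(b(s))$, and
$$I'(s)=\int\log Q\;\Delta\chi\,dy=-\int\chi\,\Delta\log\Big(b(s)+\frac\sigma2|y|^2\Big)dy+o(1).$$
For every $b>0$, the function $\Delta\log(b+\frac\sigma2|y|^2)$ is positive and has integral $4\pi$. Hence $|I'|\le5\pi$ for large $\tau$.

Put $s_0=\min\{1,G(1)/(10\pi)\}$. Since $I(0)\to G(1)$, for large $\tau$ we have
$$\tfrac13G(1)\le G(b(s))\le2G(1)\qquad(|s|\le s_0).$$
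So $b(s)$ stays in a fixed compact subset of $(0,\infty)$. By (12), on each bounded subset of $\mathbb R^2\times[-s_0,s_0]$, the function $Q$ lies between fixed positive constants for large $\tau$. By (S3) and the Arzelà–Ascoli theorem, $q$ converges in $C^\infty_{\rm loc}$.

Finally, since $q(0,\tau)=1$,
$$\tau^{-2}R(0,t)=-\Delta_y\log q(0,\tau)\ \to\ \Delta\log\Big(1+\frac\sigma2|y|^2\Big)\Big|_{y=0}=2\sigma .$$
Differentiating the definition of $\beta$ and using $u_t=-Ru$ gives
$$\frac{\beta'}\beta=\tau^{-2}R(0,t)-\frac2\tau\to2\sigma .$$
This proves (i). ∎

## References

[DH] P. Daskalopoulos and R. Hamilton, *Geometric estimates for the logarithmic fast diffusion equation*, Comm. Anal. Geom. 12 (2004), 143–164.

[DP1] P. Daskalopoulos and M. del Pino, *On a singular diffusion equation*, Comm. Anal. Geom. 3 (1995), 523–542.

[DP2] P. Daskalopoulos and M. del Pino, *Type II collapsing of maximal solutions to the Ricci flow in $\mathbb R^2$*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 851–874.

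[DS1] P. Daskalopoulos and N. Sesum, *Eternal solutions to the Ricci flow on $\mathbb R^2$*, Int. Math. Res. Not. 2006, Art. ID 83610.

[DS2] P. Daskalopoulos and N. Sesum, *Type II extinction profile of maximal solutions to the Ricci flow in $\mathbb R^2$*, J. Geom. Anal. 20 (2010), 565–591; arXiv:math/0606288.

[Ha] R. Hamilton, *The Ricci flow on surfaces*, in Mathematics and General Relativity, Contemp. Math. 71, Amer. Math. Soc., 1988.

[HY] R. Hamilton and S.-T. Yau, *The Harnack estimate for the Ricci flow on a surface – revisited*, Asian J. Math. 1 (1997), 418–421.

[Hu] K. M. Hui, *Collapsing behaviour of a singular diffusion equation*, arXiv:0910.5045, version dated May 27, 2011.

[K] J. R. King, *Self-similar behaviour for the equation of fast nonlinear diffusion*, Phil. Trans. Roy. Soc. London Ser. A 343 (1993), 337–375.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

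[RVE] A. Rodríguez, J. L. Vázquez and J. R. Esteban, *The maximal solution of the logarithmic fast diffusion equation in two space dimensions*, Adv. Differential Equations 2 (1997), 867–894.

[TZ] G. Tian and X. Zhu, *Convergence of Kähler–Ricci flow*, J. Amer. Math. Soc. 20 (2007), 675–699.

[V] J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford Lecture Ser. Math. Appl. 33, Oxford University Press, 2006.

[W] L.-F. Wu, *The Ricci flow on complete $\mathbb R^2$*, Comm. Anal. Geom. 1 (1993), 439–472.
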